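\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FM}{\mathcal{F}(M)}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\lipnorm}[1]{\norm{#1}_L}
\newcommand{\Ylim}{\mathop{Y\text{-}\mathrm{lim}}\nolimits}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz-free spaces are strongly unique preduals: a short proof]{A short proof that Lipschitz-free spaces are strongly unique preduals}
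\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliaga, C\'uth and Vico recently showed that, whatever the metric space $M$, the space $\mathrm{Lip}_0(M)$ has $\mathcal F(M)$ as its strongly unique isometric predual. We give a short proof of their theorem from textbook results. It treats all metric spaces at once, without paths, metric differentiation or any enlargement of $M$. The main tool is the fact that a weakly Cauchy sequence in a dual space has the same weak$^*$ limit with respect to every predual.
\end{abstract}

\subjclass[2020]{Primary 46B10; Secondary 46E15}
\keywords{Strongly unique predual, Lipschitz space, Lipschitz-free space, weakly Cauchy sequence.}
\maketitle

\section*{AI disclosure statement}

This manuscript and its proofs were produced by an AI system. They have not been refereed.

\section{Introduction}

A Banach space may carry more than one weak$^*$ topology: for instance, $\ell_1$ is the dual of both $c_0$ and $c$. A predual $E$ of $X$ is called \emph{strongly unique} when this does not happen, that is, when every linear isometry from $X=E^*$ onto a dual space $Z^*$ is weak$^*$-to-weak$^*$ continuous. Such an isometry is then the adjoint of an isometry from $Z$ onto $E$. The classical example is $E=L_1$, and many others are collected in Godefroy's survey \cite{Godefroy89}.

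Weaver asked in 1999 whether spaces of Lipschitz functions have unique preduals. The question was settled by Aliaga, C\'uth and Vico \cite[Theorem~1.1]{ACV}, and the purpose of this note is to give a simpler proof of their result.

\begin{theorem}\label{thm:main}
Let $M$ be any pointed metric space. Then $\Lip_0(M)$ has a strongly unique isometric predual, namely the Lipschitz-free space $\FM$.
\end{theorem}

Weaver \cite{Weaver18} proved the corresponding statement for the spaces $\Lip(M)$ of bounded Lipschitz functions. His derivation of Theorem~\ref{thm:main} for bounded and for geodesic $M$ relied on a lemma in which M.~Gonz\'alez found a gap. Aliaga and Vico \cite{AV} disproved that lemma and recovered the theorem for convex subsets of finite-dimensional normed spaces.

The proof in \cite{ACV}, the only one of the general case that we know, has two stages. The first deals with length spaces. It splits a path into the points that separate its ends and the remaining points. The former are handled with an $M$-projection onto an $L_\infty$ space, and the latter with separating sets built by means of Kirchheim's metric differentiation theorem \cite{Kirchheim}. The second stage glues segments to $M$ to obtain a length space, and transfers the predual to it. This uses the description of the strongly exposed points of $B_{\FM}$ in \cite{GPR} and the characterization of length spaces in \cite{AMC}.

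None of these constructions or results is needed here, and neither is completeness of $M$. Our argument runs as follows. If a predual $Y$ is not contained in $\FM$, then some bounded family $(g_i)$ tends to $0$ pointwise but to a function $g\neq0$ in the weak$^*$ topology of $Y$. Whenever $g(a)\neq g(b)$, there must be a point almost between $a$ and $b$ and not too close to either (Lemma~\ref{lem:split}). We insert such points repeatedly, stopping wherever the slope of $g$ drops. This produces a set $A$ on which $g$ is bi-Lipschitz, and along which part of the increase of $g$ takes place at arbitrarily small scales (Lemma~\ref{lem:chain}). Since $g$ is a coordinate on $A$, we can make $g_i$ vanish on $A$ by subtracting a function of $g$, and this does not change the limit (Lemma~\ref{lem:composition}). But a limit of functions that vanish on $A$ cannot increase along $A$ in that way (Lemma~\ref{lem:vanishing}).

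Several ingredients come from earlier work. The plan of testing a single Lipschitz function along a one-dimensional set, where $L_\infty$ enters, is taken from \cite{ACV}. Lemma~\ref{lem:baire} is a known Baire category argument from the work of Godefroy and Talagrand on unique preduals \cite{Godefroy78,GT,Godefroy89}, and Lemma~\ref{lem:composition} adapts the usual way of applying it to $L_1$. Lemma~\ref{lem:segment} is a variant of Weaver's perturbation argument for balls \cite[Theorem~3.3]{Weaver18} (see also \cite[Proposition~3.1]{ACV}), run with a function due to Ivakhno, Kadets and Werner \cite{IKW} (see also \cite[Section~3]{GPR}). The dyadic decomposition in Lemma~\ref{lem:vanishing} is modeled on that of Kalton \cite{Kalton}. Lemma~\ref{lem:split} is a quantitative relative of the characterization of denting molecules in \cite{GPPR}, and Lemma~\ref{lem:chain} adds a stopping rule to the classical construction of paths from approximate midpoints. We prove all of these lemmas in full.

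Section~\ref{sec:prelim} fixes the notation and contains the Baire category argument. Section~\ref{sec:limits} proves three lemmas on weak$^*$ limits of Lipschitz functions with respect to an arbitrary predual, and Section~\ref{sec:proof} deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Preduals}

Banach spaces are real, and $B_X$ is the closed unit ball of $X$. Following \cite{ACV}, we call a closed subspace $Y\subset X^*$ a \emph{concrete predual} of $X$ if the natural map $X\to Y^*$ is an onto isometry. In that case $B_X$ is $\sigma(X,Y)$-compact by the Banach--Alaoglu theorem, and $B_Y$ is weak$^*$ dense in $B_{X^*}$ by Goldstine's theorem.

If $T$ is a linear isometry from $X$ onto $Z^*$, then the functionals $x\mapsto(Tx)(z)$, $z\in Z$, form a concrete predual of $X$. If they all lie in a given concrete predual $E$, then $T$ is continuous from $\sigma(X,E)$ to $\sigma(Z^*,Z)$. So, to prove that $E$ is strongly unique, it is enough to show that $E$ contains every concrete predual of $X$.

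A sequence $(x_n)$ in $X$ is \emph{weakly Cauchy} if $(u(x_n))$ converges for every $u\in X^*$. Our examples will come from the implication
\begin{equation}\label{eq:wuc}
 \Bigl\|\sum_{n=1}^N\pm x_n\Bigr\|\leq C\ \text{ for all $N$ and all signs}
 \quad\Longrightarrow\quad
 \sum_{n=1}^\infty|u(x_n)|\leq C\norm u\ \text{ for all $u\in X^*$},
\end{equation}
which shows that the partial sums of such a series are weakly Cauchy.

\begin{lemma}\label{lem:baire}
Let $Y_1$ and $Y_2$ be concrete preduals of $X$. Every weakly Cauchy sequence $(x_n)$ in $X$ converges in $\sigma(X,Y_1)$ and in $\sigma(X,Y_2)$, and the two limits are equal.
\end{lemma}

\begin{proof}
The sequence is bounded, so for $j=1,2$ the map $y\mapsto\lim_ny(x_n)$ is a bounded functional on $Y_j$. It is represented by some $z_j\in X$, which is the $\sigma(X,Y_j)$-limit of $(x_n)$.

Suppose that $\ep=\frac13\norm{z_1-z_2}>0$. Give $B_{X^*}$ its weak$^*$ topology. This compact space is covered by the closed sets
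\[
 K_n=\{u\in B_{X^*}:|u(x_m-x_n)|\leq\ep\text{ for all }m\geq n\}.
\]
By Baire's theorem, the nonempty open set $\{u\in B_{X^*}:u(z_1-z_2)>2\ep\}$ has a nonempty open subset $W$ contained in some $K_n$. Letting $m\to\infty$, we get $|u(z_j-x_n)|\leq\ep$ for $u\in W\cap Y_j$. Since $W\cap Y_j$ is dense in $W$, this inequality holds for all $u\in W$ and both values of $j$. Hence $|u(z_1-z_2)|\leq2\ep$ on $W$, a contradiction.
\end{proof}

\subsection{Lipschitz and Lipschitz-free spaces}

Let $(M,d)$ be a metric space with base point $0$. We write $B(x,r)$ for closed balls, $\lipnorm f$ for the Lipschitz constant of $f$, and $t_+$ for $\max\{t,0\}$. From now on,
\[
 X=\Lip_0(M)
\]
is the space of Lipschitz functions $f:M\to\RR$ with $f(0)=0$, normed by $\lipnorm\cdot$. It is convenient to allow arbitrary values at the base point: when a Lipschitz function $f$ is used as an element of $X$, it stands for $f-f(0)$. This affects neither $\lipnorm f$ nor the differences $f(b)-f(a)$.

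The space $\FM$ is the closed linear span in $X^*$ of the evaluations $\delta(x)$, $x\in M$. It is a concrete predual of $X$, and $\norm{\delta(b)-\delta(a)}=d(a,b)$. A bounded sequence in $X$ that converges pointwise also converges in $\sigma(X,\FM)$, to the same limit. We will also use McShane's theorem, by which a real Lipschitz function on a subset of a metric space extends to the whole space with the same constant. These facts can be found in \cite{Weaver2}.

For distinct $a,b\in M$ and $\eta>0$, the points that lie almost between $a$ and $b$ form the set
\[
 [a,b]_\eta=\{x\in M:d(a,x)+d(x,b)\leq d(a,b)+\eta\}.
\]
Finally, we say that a function $s$ is \emph{$\ep$-constant on $A\subset M$} if $s(a)=s(b)$ for all $a,b\in A$ with $d(a,b)\leq\ep$.

\section{Weak$^*$ limits with respect to an arbitrary predual}\label{sec:limits}

Throughout this section, $Y$ is a concrete predual of $X$ and $\UU$ is an ultrafilter on a set $I$. Limits in $i\in I$ are taken along $\UU$, and ``for almost all $i$'' means for all $i$ in some member of $\UU$. By compactness, every bounded family $(f_i)_{i\in I}$ in $X$ has a limit in $\sigma(X,Y)$, which we denote by $\Ylim_if_i$. This limit is linear in the family, and its norm is at most $C$ if $\lipnorm{f_i}\leq C$ for almost all $i$.

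We first localize this norm estimate.

\begin{lemma}\label{lem:segment}
Let $a\neq b\in M$, $\eta>0$ and $L\geq0$. Let $(f_i)$ be a bounded family in $X$ such that $f_i$ is $L$-Lipschitz on $[a,b]_\eta$ for almost all $i$. Then $f=\Ylim_if_i$ satisfies
\[
 |f(b)-f(a)|\leq L\,d(a,b).
\]
\end{lemma}

\begin{proof}
Put $D=d(a,b)$, $S(x)=d(a,x)+d(x,b)\geq D$ and $h(x)=D\,d(a,x)/S(x)$, so that $h(b)-h(a)=D$. For $x,x'\in M$ we have
\[
 h(x)-h(x')=D\,
 \frac{\bigl(d(a,x)-d(a,x')\bigr)d(x',b)+d(a,x')\bigl(d(x',b)-d(x,b)\bigr)}{S(x)S(x')}.
\]
The numerator is at most $d(x,x')S(x')$ in absolute value, hence
\begin{equation}\label{eq:IKW}
 |h(x)-h(x')|\leq\frac{D}{S(x)}\,d(x,x').
\end{equation}
In particular, $h$ is $1$-Lipschitz.

Choose $t>0$ with $t\sup_i\lipnorm{f_i}\leq\eta/(D+\eta)$. We claim that $\lipnorm{h\pm tf_i}\leq1+tL$ for almost all $i$. For two points of $[a,b]_\eta$, the required bound follows from the hypothesis. If one of the two points lies outside $[a,b]_\eta$, then \eqref{eq:IKW} bounds the difference quotient of $h\pm tf_i$ by $\frac D{D+\eta}+\frac\eta{D+\eta}=1$. This proves the claim.

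Passing to the limit gives $\lipnorm{h\pm tf}\leq1+tL$. Therefore $D\pm t(f(b)-f(a))\leq(1+tL)D$, as required.
\end{proof}

The next two lemmas rest on Lemma~\ref{lem:baire}, applied to the preduals $Y$ and $\FM$.

\begin{lemma}\label{lem:composition}
Let $g\in X$, and let $\varphi_i:\RR\to\RR$ be functions such that $\sup_i\lipnorm{\varphi_i}<\infty$ and $\lim_i\varphi_i(t)=0$ for every $t\in\RR$. Then $\Ylim_i\varphi_i\circ g=0$.
\end{lemma}

\begin{proof}
Define a bounded operator $T:L_\infty(\RR)\to X$ by $(T\psi)(x)=\int_0^{g(x)}\psi(t)\,dt$. Let a Borel set $E\subset\RR$ be the disjoint union of Borel sets $E_n$. Then $\lipnorm{\sum_{n\leq N}\pm T\one_{E_n}}\leq\norm T$ for all $N$ and all signs, and $\sum_nT\one_{E_n}=T\one_E$ pointwise. By \eqref{eq:wuc} and Lemma~\ref{lem:baire}, the series also converges to $T\one_E$ in $\sigma(X,Y)$.

Fix $y\in Y$. We have just shown that $E\mapsto y(T\one_E)$ is a finite signed measure, and it vanishes on Lebesgue null sets. The Radon--Nikod\'ym theorem gives $w\in L_1(\RR)$ such that $y(T\psi)=\int w\psi$ for all simple functions $\psi$, hence for all $\psi\in L_\infty(\RR)$. Since $T\varphi_i'$ and $\varphi_i\circ g$ differ by a constant,
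\[
 y(\varphi_i\circ g)=\int_\RR w(t)\varphi_i'(t)\,dt.
\]
By hypothesis, $\lim_i\int_\alpha^\beta\varphi_i'=0$ for all real $\alpha<\beta$. Step functions are dense in $L_1(\RR)$ and $(\varphi_i')$ is bounded in $L_\infty(\RR)$, so $\lim_iy(\varphi_i\circ g)=0$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $A\subset M$ be nonempty, and let $f_i:M\to\RR$ be functions that vanish on $A$ and satisfy $\sup_i\lipnorm{f_i}<\infty$. Then $f=\Ylim_if_i$ is the $\sigma(X,\FM)$-limit of a sequence $(s_n)$ in $X$ such that $s_n$ is $2^{-n}$-constant on $A$.
\end{lemma}

\begin{proof}
We may assume that $\lipnorm{f_i}\leq1$, so that $|f_i|\leq\rho$, where $\rho=\dist(\cdot,A)$. For $n\geq1$, put
\[
 \rho_n=2(\rho-2^{-n})_+,\qquad
 f_{i,n}=\max\bigl\{-\rho_n,\min\{f_i,\rho_n\}\bigr\},\qquad
 s_n=\Ylim_if_{i,n}.
\]
The function $f_{i,n}$ is $2$-Lipschitz, vanishes where $\rho\leq2^{-n}$, and equals $f_i$ where $\rho\geq2^{1-n}$. In particular, $f_{i,n}\to f_i$ pointwise as $n\to\infty$.

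Let $a,b\in A$ with $0<d(a,b)\leq2^{-n}$, and take $\eta=d(a,b)$. Every point of $[a,b]_\eta$ is within distance $\eta$ of $a$ or of $b$, so all the functions $f_{i,n}$, $i\in I$, vanish on this set. Lemma~\ref{lem:segment} with $L=0$ gives $s_n(a)=s_n(b)$. Thus $s_n$ is $2^{-n}$-constant on $A$.

It remains to prove convergence. The difference $v_{i,n}=f_{i,n+1}-f_{i,n}$ is $4$-Lipschitz and vanishes outside the set $\{2^{-n-1}<\rho<2^{1-n}\}$. Each point of $M$ lies in at most two of these sets, so at most four values of $n$ contribute to any given difference quotient. It follows that
\begin{equation}\label{eq:annuli}
 \Bigl\|\sum_{n=1}^N\pm v_{i_n,n}\Bigr\|_L\leq16
 \qquad\text{for all $N$, all signs and all $i_1,\dots,i_N\in I$.}
\end{equation}
Together with \eqref{eq:wuc}, this has three consequences.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For fixed $i$, the sequence $(f_{i,n})_n$ is weakly Cauchy: take $i_1=\dots=i_N=i$. By Lemma~\ref{lem:baire}, it converges to $f_i$ in $\sigma(X,Y)$.
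\item The sequence $(s_n)$ is weakly Cauchy: take $i_1=\dots=i_N=i$ and pass to the limit in $i$ to get $\lipnorm{\sum_{n\leq N}\pm(s_{n+1}-s_n)}\leq16$.
\item For $y\in Y$, the numbers $c_n=\sup_i|y(v_{i,n})|$ satisfy $\sum_nc_n\leq16\norm y$, because the indices in \eqref{eq:annuli} can be chosen independently.
\end{enumerate}
Fix $y\in Y$. By (a), $|y(f_i-f_{i,n})|\leq\sum_{k\geq n}c_k$ for every $i$. Taking the limit in $i$ gives $|y(f-s_n)|\leq\sum_{k\geq n}c_k$, which tends to $0$ by (c). So $s_n\to f$ in $\sigma(X,Y)$. By (b) and Lemma~\ref{lem:baire}, $s_n\to f$ in $\sigma(X,\FM)$ as well.
\end{proof}

\section{Proof for all metric spaces}\label{sec:proof}

Let $Y$ be a concrete predual of $X$. We have to show that $Y\subset\FM$. For the rest of the paper we assume, towards a contradiction, that some $y_0\in Y$ satisfies $c=\dist(y_0,\FM)>0$.

Let $I$ be the set of finite subsets of $M$, and let $\UU$ be an ultrafilter on $I$ that contains $\{i\in I:x\in i\}$ for every $x\in M$. For $i\in I$, the Hahn--Banach theorem shows that the norm of $y_0$ on $\bigcap_{x\in i}\ker\delta(x)$ equals the distance from $y_0$ to the span of $\{\delta(x):x\in i\}$, which is at least $c$. So there is $g_i\in B_X$ that vanishes on $i$ and satisfies $y_0(g_i)\geq c/2$. Put
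\[
 g=\Ylim_ig_i,\qquad\kappa=\lipnorm g.
\]
Then $0<\kappa\leq1$, because $y_0(g)\geq c/2$. On the other hand, for each $x\in M$ we have $g_i(x)=0$ for almost all $i$.

\begin{lemma}\label{lem:split}
Let $a,b\in M$ be such that $r=\frac15(g(b)-g(a))>0$. Then, for every $\eta>0$, there is $z\in[a,b]_\eta$ with $d(a,z)>r$ and $d(z,b)>r$.
\end{lemma}

\begin{proof}
Suppose instead that $[a,b]_\eta\subset B(a,r)\cup B(b,r)$. Put $D=d(a,b)\geq5r$. The Lipschitz function
\[
 k(x)=\min\{D-4r,\,(d(a,x)-r)_+\}
\]
equals $0$ on $B(a,r)$ and $D-4r$ on $B(b,r)$, so $k+g_i$ is $1$-Lipschitz on each of these balls. For almost all $i$ we have $g_i(a)=g_i(b)=0$, hence $|g_i|\leq r$ on both balls. For such $i$, and for $x\in B(a,r)$ and $x'\in B(b,r)$,
\[
 |(k+g_i)(x')-(k+g_i)(x)|\leq(D-4r)+2r\leq d(x,x').
\]
Thus $k+g_i$ is $1$-Lipschitz on $[a,b]_\eta$. Lemma~\ref{lem:segment} now gives
\[
 D+r=(k+g)(b)-(k+g)(a)\leq D,
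\]
which is absurd.
\end{proof}

\begin{lemma}\label{lem:chain}
There are a nonempty set $A\subset M$ and an element $\mu\in\FM$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|g(x)-g(x')|\geq\frac\kappa2d(x,x')$ for all $x,x'\in A$,
\item $\mu(g)>0$, and
\item $\mu(s)=0$ whenever $s\in X$ is $\ep$-constant on $A$ for some $\ep>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta\in(\kappa/2,\kappa)$ so close to $\kappa$ that $\kappa-\theta<\kappa\theta/10$. The \emph{length} of an ordered pair $(a,b)$ of distinct points is $d(a,b)$, and its \emph{increment} is $g(b)-g(a)$. Call the pair \emph{rising} if its increment is at least $\frac\kappa2d(a,b)$, and \emph{steep} if its increment exceeds $\theta\,d(a,b)$. Steep pairs are rising.

We first show how to split a steep pair $(a,b)$ of length $D$ and increment $\Delta$. Let $\eta>0$ be so small that $(\kappa-\theta)D+\kappa\eta\leq\kappa\theta D/10$, and take $z\in[a,b]_\eta$ from Lemma~\ref{lem:split}. Then $d(a,z)>\Delta/5>\theta D/5$, and therefore
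\begin{align*}
 g(z)-g(a)&\geq\Delta-\kappa\,d(z,b)
 \geq\theta D-\kappa\bigl(D+\eta-d(a,z)\bigr)\\
 &\geq\kappa\,d(a,z)-\frac{\kappa\theta D}{10}
 \geq\frac\kappa2\,d(a,z)\geq\frac\kappa{10}\,\Delta.
\end{align*}
In the same way, $g(b)-g(z)\geq\frac\kappa2d(z,b)\geq\frac\kappa{10}\Delta$. So $(a,z)$ and $(z,b)$ are rising. Their increments add up to $\Delta$, hence each of them is at most $(1-\kappa/10)\Delta$. Their lengths add up to at most $D+\eta$, and $\eta$ can be taken as small as we wish.

Since $\theta<\lipnorm g$, there is a steep pair $(p,q)$. Fix $\ell$ with
\[
 d(p,q)<\ell<\frac{g(q)-g(p)}\theta.
\]
We define finite sequences $C_0,C_1,\dots$ of points, each starting at $p$ and ending at $q$. Pairs of consecutive terms of $C_n$ are called its \emph{links}. Let $C_0=(p,q)$. To obtain $C_{n+1}$, split every steep link of $C_n$ as above and leave the other links unchanged, choosing $\eta$ so small that the total length of the links stays strictly below $\ell$. By induction, all links are rising, and the steep links of $C_n$ have increment at most $(1-\kappa/10)^n(g(q)-g(p))$. Hence the lengths of the steep links of $C_n$ tend to $0$ uniformly as $n\to\infty$.

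Let $A$ be the set of all points that occur in some $C_n$. Any two points of $A$ occur in a common $C_n$. Adding the increments of the links between them and using the triangle inequality, we obtain (i).

Let $\GG_n$ be the set of links of $C_n$ that are not steep. These sets increase with $n$, so their union $\GG$ satisfies $\sum_{(a,b)\in\GG}d(a,b)\leq\ell$. We may therefore define
\[
 \mu=\delta(q)-\delta(p)-\sum_{(a,b)\in\GG}\bigl(\delta(b)-\delta(a)\bigr),
\]
where the series converges absolutely in $\FM$. No pair in $\GG$ is steep, so $\mu(g)\geq g(q)-g(p)-\theta\ell>0$. This is (ii).

Finally, let $s\in X$. The sum of $s(b)-s(a)$ over all links $(a,b)$ of $C_n$ is $s(q)-s(p)$, hence
\[
 \mu(s)=\lim_{n\to\infty}\ \sum_{(a,b)\text{ steep link of }C_n}\bigl(s(b)-s(a)\bigr).
\]
If $s$ is $\ep$-constant on $A$, then every term of the sum vanishes once $n$ is large. This proves (iii).
\end{proof}

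\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A$ and $\mu$ from Lemma~\ref{lem:chain}. By (i), the formula
\begin{equation}\label{eq:factor}
 \varphi_i(g(x))=g_i(x)\qquad(x\in A)
\end{equation}
defines a $(2/\kappa)$-Lipschitz function $\varphi_i$ on $g(A)$. Extend it to $\RR$ with the same constant. The family $(\varphi_i)$ is pointwise bounded, so it has a pointwise limit $\varphi$ along $\UU$. This limit is Lipschitz, and it vanishes on $g(A)$ because $\lim_ig_i(x)=0$ for every $x$. After replacing $\varphi_i$ by $\varphi_i-\varphi$, we still have \eqref{eq:factor}, and $(\varphi_i)$ satisfies the hypotheses of Lemma~\ref{lem:composition}. Consequently,
\[
 g=\Ylim_i\,(g_i-\varphi_i\circ g).
\]

The functions $g_i-\varphi_i\circ g$ have bounded Lipschitz constants, and they vanish on $A$ by \eqref{eq:factor}. Lemma~\ref{lem:vanishing} provides a sequence $(s_n)$ that converges to $g$ in $\sigma(X,\FM)$ and such that $s_n$ is $2^{-n}$-constant on $A$. By (iii),
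\[
 \mu(g)=\lim_{n\to\infty}\mu(s_n)=0,
\]
which contradicts (ii). Hence $\FM$ contains every concrete predual of $\Lip_0(M)$, and so it is the strongly unique predual.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV}
R.~J. Aliaga, M.~C\'uth and F.~Vico,
\emph{Lipschitz-free spaces are strongly unique preduals},
preprint (2026), arXiv:2609.24392.

\bibitem{AV}
R.~J. Aliaga and F.~Vico,
\emph{The unique predual problem for Lipschitz spaces, revisited},
preprint (2026), arXiv:2609.00970.

\bibitem{AMC}
A.~Avil\'es and G.~Mart\'inez-Cervantes,
\emph{Complete metric spaces with property (Z) are length spaces},
J. Math. Anal. Appl. \textbf{473} (2019), 334--344.

\bibitem{GPPR}
L.~Garc\'ia-Lirola, C.~Petitjean, A.~Proch\'azka and A.~Rueda Zoca,
\emph{Extremal structure and duality of Lipschitz free spaces},
Mediterr. J. Math. \textbf{15} (2018), art.~69.

\bibitem{GPR}
L.~Garc\'ia-Lirola, A.~Proch\'azka and A.~Rueda Zoca,
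\emph{A characterisation of the Daugavet property in spaces of Lipschitz functions},
J. Math. Anal. Appl. \textbf{464} (2018), 473--492.

\bibitem{Godefroy78}
G.~Godefroy,
\emph{Espaces de Banach: existence et unicit\'e de certains pr\'eduaux},
Ann. Inst. Fourier (Grenoble) \textbf{28} (1978), no.~3, 87--105.

\bibitem{Godefroy89}
G.~Godefroy,
\emph{Existence and uniqueness of isometric preduals: a survey},
Banach space theory, Contemp. Math. \textbf{85}, Amer. Math. Soc., 1989, 131--193.

\bibitem{GT}
G.~Godefroy and M.~Talagrand,
\emph{Classes d'espaces de Banach \`a pr\'edual unique},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 323--325.

\bibitem{IKW}
Y.~Ivakhno, V.~Kadets and D.~Werner,
\emph{The Daugavet property for spaces of Lipschitz functions},
Math. Scand. \textbf{101} (2007), 261--279; corrigendum, ibid. \textbf{104} (2009), 319.

\bibitem{Kalton}
N.~J. Kalton,
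\emph{Spaces of Lipschitz and H\"older functions and their applications},
Collect. Math. \textbf{55} (2004), 171--217.

\bibitem{Kirchheim}
B.~Kirchheim,
\emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure},
Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{Weaver2}
N.~Weaver,
\emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\bibitem{Weaver18}
N.~Weaver,
\emph{On the unique predual problem for Lipschitz spaces},
Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018), 467--473; corrected version, arXiv:1611.01812.

\end{thebibliography}

\end{document}
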